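\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KGb}{\mathrm{K^{(bulk)}_{Gin}}}
\newcommand{\KGe}{\mathrm{K^{(edge)}_{Gin}}}
\newcommand{\KCb}{\mathrm{K^{(bulk)}_{crit}}}
\newcommand{\KCe}{\mathrm{K^{(edge)}_{crit}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of the phase transition]{A short proof of the phase transition for products of large non-Hermitian random matrices}
\author{Claude}
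\date{Autonomous unpublished manuscript}

\begin{abstract}
The local eigenvalue statistics of a product of $M$ independent non-Hermitian random matrices of size $N\times N$ depend on the ratio $M/N$. For complex Ginibre matrices, truncated unitary matrices and spherical ensembles, Liu and Wang showed that they are of Ginibre type when $M/N\to0$, Gaussian when $M/N\to\infty$, and given by theta-type kernels in between. We give one short proof for all three regimes and all three models. Both factors of the correlation kernel are expressed through a single Weierstrass product, and three elementary inequalities show that this product is close to a Gaussian. The kernel is then a Gaussian sum over a lattice, up to an error bounded uniformly in $M/N$. The three phases occur as the lattice spacing tends to zero, to a positive number, or to infinity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

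\subsection{Lyapunov and stability exponents}

Let $X_1,\dots,X_M$ be i.i.d.\ random matrices of size $N\times N$, and let $\Pi_M=X_M\cdots X_1$. The classical theory, founded by Bellman \cite{Bel} and by Furstenberg and Kesten \cite{FK}, keeps $N$ fixed and lets $M$ grow. The exponential growth rates of the singular values of $\Pi_M$ are the Lyapunov exponents, and those of the moduli of its eigenvalues are the stability exponents. For complex Ginibre factors both families equal $\frac12\psi(N-k+1)$, $1\le k\le N$, where $\psi=\Gamma'/\Gamma$, and the fluctuations around these values are Gaussian; see Akemann, Burda and Kieburg \cite{ABK14}.

\subsection{Universality of non-Hermitian random matrices}

Random matrix theory usually takes the other limit, with $M$ fixed and $N$ large. For one complex Ginibre matrix the local correlations have a Gaussian kernel in the bulk \cite{Gin} and an error function kernel at the edge \cite{FH}. Away from the origin, the same kernels appear for any fixed number of Ginibre or truncated unitary factors \cite{AB,ABKN,LW16}. A symplectic counterpart was recently obtained by Atacan, Ayg\"un and Lee \cite{AAL}.

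\subsection{The double limit problem}

When $M$ and $N$ grow together, the ratio $M/N$ decides which picture prevails. This was shown for singular values in \cite{ABK19,LWW}. For the spectral radius it was shown by Jiang and Qi \cite{JQ}, and Ma and Meng \cite{MM} later found the rates of convergence.

The transition for the correlation functions of the complex eigenvalues is due to Liu and Wang \cite{LW}, and theirs is the only proof we know of. The kernel is the product of a weight and a finite sum. They treat the sum by isolating a dominant term when $M/N\to\infty$, by a contour integral when $M/N\to\gamma\in(0,\infty)$, and by Euler--Maclaurin summation and Laplace's method when $M/N\to0$. The weight needs a saddle point analysis in each case, and the whole scheme is carried out once for each of three models.

We replace these nine arguments by one estimate, Proposition \ref{prop}, which assumes no relation between $M$ and $N$. It rests on the observation that the terms of the sum are values of an entire function $E$ on the real axis, while the weight is the Fourier transform of $1/E$ on the imaginary axis. Since $E$ is a canonical product with real zeros, it can be estimated on both axes factor by factor. From the literature we need only the determinantal formula for the eigenvalues and textbook facts about $\Gamma$ and $\psi$.

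Several ingredients have earlier sources. Centring the sum and the weight at a common index is taken from \cite{LW}, where a product formula for $|\Gamma(a+iy)|$ also serves to bound tails of integrals. In the Ginibre case, $1/E$ is the moment generating function of a standardized sum of logarithms of gamma variables. Such sums describe the moduli of the eigenvalues, by Kostlan's argument \cite{Kos}, and their normal approximation underlies \cite{JQ,MM}. Reciprocals of products like $E$ are the Laplace transforms of Schoenberg's P\'olya frequency functions \cite{Sch}, and Lemma \ref{lem} below is a local central limit theorem of classical type for them. Gaussian lattice sums are known as kernels of the Coulomb gas on a cylinder \cite{CFS}.

\subsection{Main results}

We begin with the basic model.
\begin{quote}
{\bf Model A}: $\Pi_M=X_M\cdots X_1$, where the $N\times N$ factors are independent and have i.i.d.\ standard complex Gaussian entries.
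\end{quote}
By a theorem of Akemann and Burda \cite{AB}, the correlation functions of the eigenvalues are $R^{(n)}_{M,N}(z_1,\dots,z_n)=\det[K(z_i,z_j)]_{i,j=1}^n$, where
\begin{equation}\label{kernel}
\begin{split}
K(z_1,z_2)&=\frac1\pi\sqrt{w(z_1)w(z_2)}\,\sum_{j=1}^{N}\frac{(z_1\bar z_2)^{j-1}}{G(j)},\\
w(z)&=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}G(s)\,|z|^{-2s}\,ds.
\end{split}
\end{equation}
Here $G(s)=\Gamma(s)^M$, and any $c\in[1,N]$ may be used. We abbreviate
\[
\widehat R^{(n)}=|z_1\cdots z_n|^2\,R^{(n)}_{M,N}(z_1,\dots,z_n).
\]

For an angle $\theta\in(-\pi,\pi]$, the Ginibre kernels are
\begin{align*}
\KGb(v_1,v_2)&=\frac1\pi e^{-\frac12(|v_1|^2+|v_2|^2)+v_1\bar v_2},\\
\KGe(v_1,v_2)&=\frac12\KGb(v_1,v_2)\operatorname{erfc}\Big(\frac{e^{-i\theta}v_1+e^{i\theta}\bar v_2}{\sqrt2}\Big),
\end{align*}
with $\operatorname{erfc}(x)=\frac2{\sqrt\pi}\int_x^\infty e^{-t^2}dt$. For $\beta>0$, the critical bulk kernel is
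\begin{equation}\label{crit}
\KCb(\beta;v_1,v_2)=\frac{e^{-\frac1{2\beta}(|v_1|^2+|v_2|^2+v_1^2+\bar v_2^2)}}{\sqrt{2\pi^3\beta}}\sum_{m\in\Z}e^{-\frac12\beta m^2-(v_1+\bar v_2)m}.
\end{equation}
The critical edge kernel $\KCe$ is given by the same expression with the sum restricted to $m\ge0$.

The next three statements are Theorems 1.1--1.3 of \cite{LW}. All limits are taken as $M+N\to\infty$, with $n$ fixed.

\begin{thm}\label{thm1}
In Model A, suppose that $M/N\to\infty$. Let $k\in\{1,\dots,N\}$, which may vary with $M$ and $N$. Put $\rho=2/\sqrt{N\psi'(N-k+1)}$ and
\[
z_j=e^{M\left(\frac12\psi(N-k+1)+\frac{v_j}{\rho\sqrt{MN}}\right)}e^{i(\theta+\phi_j)}.
\]
Then, uniformly for $v_j$ in a compact subset of $\R$ and $\phi_j\in(-\pi,\pi]$,
\begin{equation}\label{lim1}
\Big(\frac{\sqrt M}{\rho\sqrt N}\Big)^n\widehat R^{(n)}\longrightarrow
\begin{cases}(2\pi)^{-3/2}e^{-v_1^2/2},&n=1,\\0,&n>1.\end{cases}
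\end{equation}
\end{thm}

\begin{thm}\label{thm2}
In Model A, suppose that $M/N\to\gamma\in(0,\infty)$. For $q\in[0,1)$ put $\beta=\gamma/(1-q)$, $u_N=(1-\lfloor qN\rfloor/N)^{1/2}e^{i\theta}$ and
\[
z_j=(\sqrt N u_N)^M\Big(1+\frac{v_j-\beta/4}{\sqrt{\gamma MN}}\Big)^M.
\]
Then, uniformly for $v_j$ in a compact subset of $\C$,
\begin{equation}\label{lim2}
\widehat R^{(n)}\longrightarrow
\begin{cases}\det[\KCb(\beta;v_i,v_j)]_{i,j=1}^n,&0<q<1,\\[2pt]
\det[\KCe(\beta;v_i,v_j)]_{i,j=1}^n,&q=0.\end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
In Model A, suppose that $M/N\to0$. For $u=|u|e^{i\theta}$ with $0<|u|\le1$ put
\[
z_j=(\sqrt N u)^M\Big(1+\frac{v_j}{u\sqrt{MN}}\Big)^M.
\]
Then, uniformly for $v_j$ in a compact subset of $\C$,
\begin{equation}\label{lim3}
\Big(\frac{M}{N|u|^2}\Big)^n\widehat R^{(n)}\longrightarrow
\begin{cases}\det[\KGb(v_i,v_j)]_{i,j=1}^n,&|u|<1,\\[2pt]
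\det[\KGe(v_i,v_j)]_{i,j=1}^n,&|u|=1.\end{cases}
\end{equation}
\end{thm}

Section \ref{sec2} proves these theorems. Sections \ref{sec3} and \ref{sec4} deduce the corresponding results for truncated unitary matrices and for products with inverse Ginibre factors, with no further estimates of the kernel. Section \ref{sec5} comments on crossovers and extensions.

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec2}

Fix an index $a\in\{1,\dots,N\}$. The Weierstrass product for $1/\Gamma$ and the series for $\psi$ and $\psi'$ \cite[5.8.2, 5.7.6, 5.15.1]{NIST} give
\begin{equation}\label{weier}
\frac{\Gamma(a)\,e^{\psi(a)s}}{\Gamma(a+s)}=\prod_{l=0}^\infty\Big(1+\frac s{a+l}\Big)e^{-\frac s{a+l}},\qquad
\psi'(a)=\sum_{l=0}^\infty\frac1{(a+l)^2}>\frac1a.
\end{equation}
Hence $G=\Gamma^M$ has the following property: $G(a)>0$, and there are real numbers $\mu$ and $\lambda_l\notin[1,N]$ such that
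\begin{equation}\label{P}
\frac{G(a)\,e^{\mu s}}{G(a+s)}=\prod_l\Big(1+\frac s{a-\lambda_l}\Big)e^{-\frac s{a-\lambda_l}},\qquad
\sigma^2:=\sum_l\frac1{(a-\lambda_l)^2}\in(0,\infty).
\end{equation}
The $\lambda_l$ are the poles of $G$, listed with multiplicity. Put
\[
c_l=\frac1{\sigma(a-\lambda_l)},\qquad \eps=\max_l|c_l|,
\]
so that $\sum_l c_l^2=1$, and define
\begin{equation}\label{E}
E(t)=\frac{G(a)\,e^{\mu t/\sigma}}{G(a+t/\sigma)}=\prod_l(1+c_lt)e^{-c_lt}.
\end{equation}
In Model A the poles are $0,-1,-2,\dots$, each of order $M$, and
\begin{equation}\label{parA}
\mu=M\psi(a),\qquad \sigma^2=M\psi'(a)>\frac Ma,\qquad \eps=\frac1{\sigma a}<\frac1{\sqrt{Ma}}.
\end{equation}
Thus $\eps\to0$ as soon as $Ma\to\infty$, whatever the ratio $M/N$ may be.

Up to and including Corollary \ref{cor}, we use nothing about $G$ except \eqref{P}. The following lemma contains the main analytic work.

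\begin{lem}\label{lem}
Let $r\ge1$ and $\eps\le(8r)^{-3}$. With constants depending only on $r$:
\begin{enumerate}
\item $|E(t)-e^{-t^2/2}|=\bigO(\eps\, e^{-r|t|})$ for all real $t$ such that every $1+c_lt$ is positive;
\item $\displaystyle\int_\R\Big|\frac1{E(iy)}-e^{-y^2/2}\Big|\,dy=\bigO(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=\eps^{-1/3}\ge8r$. For complex $t$ with $|t|\le T$ we have $|c_lt|\le\frac12$. Since $|\log(1+x)-x+\frac12x^2|\le|x|^3$ for $|x|\le\frac12$, it follows that
\[
E(t)=e^{-t^2/2+\eta},\qquad |\eta|\le\sum_l|c_lt|^3\le\eps|t|^3\le1.
\]
As $|e^{\pm\eta}-1|\le2|\eta|$, this proves (1) for $|t|\le T$. It also bounds the part $|y|\le T$ of the integral in (2) by $2\eps\int_\R|y|^3e^{-y^2/2}dy$.

Next let $t$ be as in (1), with $|t|>T$. For $x>-1$,
\[
x-\log(1+x)=\int_0^x\frac{s\,ds}{1+s}\ge\frac{x^2}{2(1+|x|)}.
\]
Sum this over $x=c_lt$ and use $1+\eps|t|\le2|t|/T$ to get
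\[
-\log E(t)\ge\frac{t^2}{2(1+\eps|t|)}\ge\frac{T|t|}4\ge\frac{T^2}8+r|t|.
\]
The same lower bound holds for $t^2/2$. So both $E(t)$ and $e^{-t^2/2}$ lie between $0$ and $e^{-T^2/8}e^{-r|t|}$. Since $e^{-T^2/8}=\bigO(T^{-3})=\bigO(\eps)$, part (1) follows.

Finally, $4c_l^2\le1$, so Bernoulli's inequality gives
\[
|E(iy)|^2=\prod_l(1+c_l^2y^2)\ge\prod_l\Big(1+\frac{y^2}4\Big)^{4c_l^2}=\Big(1+\frac{y^2}4\Big)^4.
\]
Both terms in (2) are therefore $\bigO(y^{-4})$, and the part $|y|>T$ of the integral is $\bigO(T^{-3})=\bigO(\eps)$.
\end{proof}

We shall compare $K$ with the Gaussian sum
\begin{equation}\label{gauss}
\cK(\zeta_1,\zeta_2)=\frac{e^{-\frac12(|\zeta_1|^2+|\zeta_2|^2+\zeta_1^2+\bar\zeta_2^2)}}{\sqrt{2\pi^3}}\sum_{t\in\Lambda}e^{-\frac12t^2+t(\zeta_1+\bar\zeta_2)},
\end{equation}
taken over the lattice segment $\Lambda=\{\sigma(j-a):1\le j\le N\}$. Let $h=\min\{\sigma,1\}$.

\begin{prop}\label{prop}
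Let $z_j=\exp(\frac\mu2+i\alpha+\sigma\zeta_j)$, where $\alpha\in\R$ and $|\Re\zeta_j|\le r$. Then $h\cK(\zeta_i,\zeta_j)=\bigO(1)$, and as $\eps\to0$,
\begin{equation}\label{main}
(\sigma h)^n\,\widehat R^{(n)}=\det\big[h\cK(\zeta_i,\zeta_j)\big]_{i,j=1}^n+\bigO(\eps).
\end{equation}
The constants depend only on $n$ and $r$.
\end{prop}

\begin{proof}
Write $x_j=\Re\zeta_j$ and $\omega=\zeta_1+\bar\zeta_2$.

{\bf Step 1: The finite sum.} Substituting $t=\sigma(j-a)$ and using \eqref{E}, we have
\[
\sum_{j=1}^N\frac{(z_1\bar z_2)^{j-1}}{G(j)}=\frac{(z_1\bar z_2)^{a-1}}{G(a)}\sum_{t\in\Lambda}E(t)e^{t\omega}.
\]
At these points $1+c_lt=(j-\lambda_l)/(a-\lambda_l)$, which is positive because $\lambda_l\notin[1,N]$. Moreover $|e^{t\omega}|\le e^{2r|t|}$ and
\[
h\sum_{t\in\sigma\Z}e^{-|t|}\le h\Big(1+\frac2\sigma\Big)\le3.
\]
Part (1) of Lemma \ref{lem}, with $2r+1$ in place of $r$, therefore gives
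\[
h\sum_{t\in\Lambda}E(t)e^{t\omega}=h\sum_{t\in\Lambda}e^{-t^2/2+t\omega}+\bigO(\eps).
\]
The main term is $\bigO(1)$, since its summands are $\bigO(e^{-|t|})$.

{\bf Step 2: The weight function.} In \eqref{kernel} take $c=a$ and $s=a+iy/\sigma$. By \eqref{E} and part (2) of Lemma \ref{lem},
\[
\frac{\sigma|z_j|^{2a}}{G(a)}\,w(z_j)=\frac1{2\pi}\int_\R\frac{e^{-2ix_jy}}{E(iy)}\,dy=\frac{e^{-2x_j^2}}{\sqrt{2\pi}}+\bigO(\eps).
\]
The main term is bounded away from zero, so the error remains $\bigO(\eps)$ after taking square roots.

Now multiply the two estimates and use $\frac12(|\zeta|^2+\zeta^2)=(\Re\zeta)^2+i\Re\zeta\Im\zeta$. The result is
\[
\sigma h\,|z_1z_2|\,K(z_1,z_2)=\frac{\chi_1}{\chi_2}\big(h\cK(\zeta_1,\zeta_2)+\bigO(\eps)\big),\qquad
\chi_j=\Big(\frac{z_j}{|z_j|}\Big)^{a-1}e^{ix_j\Im\zeta_j},
\]
with $h\cK=\bigO(1)$. The phases $\chi_j$ cancel in the determinant, and \eqref{main} follows.
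\end{proof}

The three phases are the three possible limits of the spacing $\sigma$ of $\Lambda$. In the next statement the $v_j$ range over a compact set, $\alpha\in\R$ may vary freely, and all limits and $o(1)$ terms are uniform.

\begin{cor}\label{cor}
Suppose that $\eps\to0$ and that $0$ is one of the $\lambda_l$.
\begin{enumerate}
\item[(i)] Let $\sigma\to\infty$ and $\log|z_j|=\frac12(\mu+\sigma v_j)$, with $v_j$ real and $\arg z_j$ arbitrary. Then $(\sigma/2)^n\widehat R^{(n)}$ tends to the limit in \eqref{lim1}.
\item[(ii)] Let $\sigma^2\to\beta\in(0,\infty)$ and $z_j=\exp(\frac\mu2+i\alpha+v_j+o(1))$. Then $\widehat R^{(n)}$ tends to the bulk limit in \eqref{lim2} if $N-a\to\infty$, and to the edge limit if $a=N$.
\item[(iii)] Let $\sigma\to0$ and $z_j=\exp(\frac\mu2+i\alpha+\sigma e^{-i\theta}v_j+o(\sigma))$. Then $\sigma^{2n}\widehat R^{(n)}$ tends to the bulk limit in \eqref{lim3} if $\sigma(N-a)\to\infty$, and to the edge limit if $a=N$.
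\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{main} it suffices to find the limit of $h\cK$. The pole at $0$ gives $\sigma a\ge1/\eps\to\infty$.

(i) Here $h=1$ and $\Re\zeta_j=v_j/2$. The terms $t\ne0$ in \eqref{gauss} contribute $\bigO(\sum_{m\ge1}e^{-\sigma m})=o(1)$. The term $t=0$ has the form $g(\zeta_1)\overline{g(\zeta_2)}$, with $|g(\zeta_j)|^2=2(2\pi)^{-3/2}e^{-v_j^2/2}$. It defines a matrix of rank one, whose determinant vanishes for $n>1$.

(ii) Here $\sigma\zeta_j=v_j+o(1)$. Put $t=-\sigma m$. Then $\sigma^{-1}\cK(\zeta_1,\zeta_2)$ is the right side of \eqref{crit} evaluated at $(\sigma^2;\sigma\zeta_1,\sigma\zeta_2)$, with the sum restricted to $a-N\le m\le a-1$. The summands are $\bigO(e^{-|m|})$, each converges uniformly, and $a\to\infty$. Dominated convergence gives both limits.

(iii) Here $h=\sigma$ and $\zeta_j=e^{-i\theta}v_j+o(1)$. Let $f(t)=e^{-t^2/2+t\omega}$ with $\omega=\zeta_1+\bar\zeta_2$. Comparing $\sigma f(t)$ with the integral of $f$ over $[t-\sigma,t]$, we get
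\[
\Big|\sigma\sum_{t\in\Lambda}f(t)-\int_{-\sigma a}^{\sigma(N-a)}f\,\Big|\le\sigma\int_\R|f'|=\bigO(\sigma).
\]
It remains to insert into \eqref{gauss} the values
\[
\int_{-\infty}^\infty f=\sqrt{2\pi}\,e^{\omega^2/2},\qquad
\int_{-\infty}^0f=\sqrt{2\pi}\,e^{\omega^2/2}\cdot\frac12\operatorname{erfc}\Big(\frac\omega{\sqrt2}\Big),
\]
and to note that $\frac12(\omega^2-\zeta_1^2-\bar\zeta_2^2)=\zeta_1\bar\zeta_2$.
\end{proof}

To prove the theorems we now only have to choose $a$ and match the scalings. For this we use the expansions \cite[5.11.2, 5.15.8]{NIST}
\begin{equation}\label{psi}
\psi(x)=\log x-\frac1{2x}+\bigO(x^{-2}),\qquad \psi'(x)=\frac1x+\bigO(x^{-2})\qquad(x\to\infty),
\end{equation}
and, for integers $P\ge1$ and $|\delta|\le P/2$,
\begin{equation}\label{pow}
(1+\delta/P)^P=\exp\big(\delta+\bigO(|\delta|^2/P)\big).
\end{equation}
In each of the three cases below $Ma\to\infty$, so $\eps\to0$ by \eqref{parA}.

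\subsection{Proof of Theorem \ref{thm1}}
Take $a=N-k+1$. Then $\sigma^2>M/N\to\infty$ and $\sqrt M/(\rho\sqrt N)=\sigma/2$. Hence $\log|z_j|=\frac12(\mu+\sigma v_j)$, and Corollary \ref{cor}(i) applies. \qed

\subsection{Proof of Theorem \ref{thm2}}
Take $a=N-\lfloor qN\rfloor=N|u_N|^2$, so that $M/a\to\beta$. By \eqref{psi}, $\sigma^2\to\beta$ and $\mu=M\log a-\beta/2+o(1)$. By \eqref{pow},
\[
z_j=\exp\Big(\frac M2\log a+iM\theta+v_j-\frac\beta4+o(1)\Big)=\exp\Big(\frac\mu2+iM\theta+v_j+o(1)\Big).
\]
We have $N-a\to\infty$ if $q>0$, and $a=N$ if $q=0$. Apply Corollary \ref{cor}(ii). \qed

\subsection{Proof of Theorem \ref{thm3}}
Take $a=\lceil N|u|^2\rceil$ and put $\sigma_0^2=M/(N|u|^2)\to0$. By \eqref{psi}, $\sigma/\sigma_0\to1$ and $\mu=M\log(N|u|^2)+\bigO(\sigma_0^2)$. By \eqref{pow} with $\delta=\sigma_0e^{-i\theta}v_j$,
\[
z_j=\exp\Big(\frac\mu2+iM\theta+\sigma_0e^{-i\theta}v_j+\bigO(\sigma_0^2)\Big).
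\]
If $|u|<1$, then $\sigma(N-a)$ is of order $\sqrt{MN}\to\infty$. If $|u|=1$, then $a=N$. Apply Corollary \ref{cor}(iii). \qed

\section{Products of truncated unitary matrices}\label{sec3}

\begin{quote}
{\bf Model B}: $\Pi_M=X_M\cdots X_1$, where the factors are the upper left $N\times N$ blocks of independent Haar unitary matrices of size $N+L$.
\end{quote}
The eigenvalues are determinantal with kernel \eqref{kernel}, where now $G(s)=(\Gamma(s)/\Gamma(s+L))^M$; see \cite{ARRS,ABKN}. The following theorem corresponds to \cite[Theorems 3.1--3.3]{LW}; see Remark \ref{misprints} for the scalings.

\begin{thm}\label{thmB}
In Model B, suppose that $L/N\to\tau\in(0,\infty)$. The following limits hold, with the same uniformity as in Theorems \ref{thm1}--\ref{thm3}.
\begin{enumerate}
\item[(i)] Let $M/N\to\infty$ and $1\le k\le N$. Put $a=N-k+1$ and
\[
\rho=\frac{2}{\sqrt{N(\psi'(a)-\psi'(a+L))}},\qquad
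z_j=e^{M\left(\frac12(\psi(a)-\psi(a+L))+\frac{v_j}{\rho\sqrt{MN}}\right)}e^{i(\theta+\phi_j)}.
\]
Then \eqref{lim1} holds.
\item[(ii)] Let $M/N\to\gamma\in(0,\infty)$ and $q\in[0,1)$. Put $a=N-\lfloor qN\rfloor$, $u_N=(a/(a+L))^{1/2}e^{i\theta}$ and
\[
\beta=\frac{\gamma\tau}{(1-q)(1-q+\tau)},\qquad z_j=u_N^M\Big(1+\frac{v_j-\beta/4}{\sqrt{\gamma MN}}\Big)^M.
\]
Then \eqref{lim2} holds.
\item[(iii)] Let $M/N\to0$ and $q\in(0,1]$. Put $u_N=(qN/(qN+L))^{1/2}e^{i\theta}$ and
\[
\rho=\frac{\sqrt\tau}{1-|u_N|^2},\qquad \sigma_0^2=\frac M{\rho^2|u_N|^2N},\qquad
z_j=u_N^M\Big(1+\frac{v_j}{\rho u_N\sqrt{MN}}\Big)^M.
\]
Then $\sigma_0^{2n}\widehat R^{(n)}$ tends to the bulk limit in \eqref{lim3} if $q<1$, and to the edge limit if $q=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $G(s)=\prod_{l=0}^{L-1}(s+l)^{-M}$, property \eqref{P} holds with the poles $0,-1,\dots,1-L$, each of order $M$. Thus $\eps=1/(\sigma a)$ and
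\[
\mu=M(\psi(a)-\psi(a+L)),\qquad
\sigma^2=M(\psi'(a)-\psi'(a+L))\ge\frac Ma\cdot\frac L{a+L}.
\]
The last fraction is bounded away from zero, so $\eps=\bigO((Ma)^{-1/2})$, which tends to zero in all three cases.

In (i), $\sigma\to\infty$ and $\sqrt M/(\rho\sqrt N)=\sigma/2$, so $\log|z_j|=\frac12(\mu+\sigma v_j)$.

In (ii), \eqref{psi} gives $\sigma^2\to\beta$ and $\mu=M\log|u_N|^2-\beta/2+o(1)$. By \eqref{pow}, $z_j=\exp(\frac\mu2+iM\theta+v_j+o(1))$. Also $N-a=\lfloor qN\rfloor$.

In (iii), take $a=\lceil qN\rceil$. Both $\sigma^2$ and $\sigma_0^2$ are asymptotic to $M\tau/(Nq(q+\tau))$, and $\mu=M\log|u_N|^2+\bigO(\sigma_0^2)$. By \eqref{pow}, $z_j=\exp(\frac\mu2+iM\theta+\sigma_0e^{-i\theta}v_j+\bigO(\sigma_0^2))$. Also $\sigma(N-a)\to\infty$ if $q<1$, and $a=N$ if $q=1$.

The three parts of Corollary \ref{cor} now give the three claims.
\end{proof}

\section{Products of Ginibre and inverse Ginibre matrices}\label{sec4}

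\begin{quote}
{\bf Model C}: $\Pi_M=(Y_L\cdots Y_1)^{-1}X_M\cdots X_1$, where $L,M\ge1$ and all $X_j$ and $Y_j$ are independent $N\times N$ complex Ginibre matrices.
\end{quote}
The case $L=M$ covers products of spherical ensembles. By \cite{ARRS}, the eigenvalues are determinantal with kernel \eqref{kernel} and $G(s)=\Gamma(s)^M\Gamma(N+1-s)^L$. Write $P=L+M$. The next theorem corresponds to \cite[Theorems 4.1--4.3]{LW}.

\begin{thm}\label{thmC}
In Model C the following limits hold as $P+N\to\infty$, with the same uniformity as in Theorems \ref{thm1}--\ref{thm3}.
\begin{enumerate}
\item[(i)] Let $P/N\to\infty$ and $1\le k\le N$. Put $\rho=2(M\psi'(N-k+1)+L\psi'(k))^{-1/2}$ and
\[
z_j=e^{\frac12(M\psi(N-k+1)-L\psi(k))+v_j/\rho}\,e^{i(\theta+\phi_j)}.
\]
Then $\rho^{-n}\widehat R^{(n)}$ tends to the limit in \eqref{lim1}.
\item[(ii)] Let $M/N\to\gamma_1$ and $L/N\to\gamma_2$, where $\gamma=\gamma_1+\gamma_2\in(0,\infty)$, and let $q\in(0,1)$. Put $\beta_1=\gamma_1/(1-q)$ and $\beta_2=\gamma_2/q$. Define $u_N=|u_N|e^{i\theta}$ and $z_j$ by
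\begin{gather*}
|u_N|^{2P}=\Big(1-\frac{\lfloor qN\rfloor}N\Big)^M\Big(\frac{\lfloor qN\rfloor+1}N\Big)^{-L},\\
z_j=N^{\frac{M-L}2}u_N^P\Big(1+\frac{v_j-(\beta_1-\beta_2)/4}{\sqrt{\gamma PN}}\Big)^P.
\end{gather*}
Then $\widehat R^{(n)}\to\det[\KCb(\beta_1+\beta_2;v_i,v_j)]_{i,j=1}^n$.
\item[(iii)] Let $P/N\to0$ and $q\in(0,1)$. Define $u=|u|e^{i\theta}$ by $|u|^{2P}=q^M(1-q)^{-L}$, and put
\[
\rho=\frac1{|u|}\sqrt{\frac{q(1-q)P}{(1-q)M+qL}},\qquad
z_j=N^{\frac{M-L}2}u^P\Big(1+\frac{v_j}{\rho u\sqrt{PN}}\Big)^P.
\]
Then $\sigma_0^{2n}\widehat R^{(n)}\to\det[\KGb(v_i,v_j)]_{i,j=1}^n$, where $\sigma_0^2=P/(\rho^2|u|^2N)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $b=N+1-a$. Apply \eqref{weier} at $(a,s)$ and at $(b,-s)$. This gives \eqref{P} with the poles $0,-1,\dots$ of order $M$ and the poles $N+1,N+2,\dots$ of order $L$. Thus
\[
\mu=M\psi(a)-L\psi(b),\qquad \sigma^2=M\psi'(a)+L\psi'(b)>\frac PN,\qquad \eps=\frac1{\sigma\min\{a,b\}}.
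\]

In (i), take $a=N-k+1$. Then $\sigma=2/\rho\to\infty$, $\eps\le1/\sigma\to0$ and $\log|z_j|=\frac12(\mu+\sigma v_j)$.

In (ii) and (iii) we shall choose $a$ so that $b$, $N-a$ and $a$ itself are all of order $N$. Then $\eps=\bigO((PN)^{-1/2})\to0$ and $\sigma(N-a)\to\infty$.

In (ii), take $a=N-\lfloor qN\rfloor$. By \eqref{psi}, $\sigma^2\to\beta_1+\beta_2$ and
\[
\mu=\log\big(N^{M-L}|u_N|^{2P}\big)-\tfrac12(\beta_1-\beta_2)+o(1).
\]
By \eqref{pow}, $z_j=\exp(\frac\mu2+iP\theta+v_j+o(1))$.

In (iii), take $a=\lceil qN\rceil$. Since $\sigma_0^2=\frac M{qN}+\frac L{(1-q)N}$, \eqref{psi} gives $\sigma/\sigma_0\to1$ and $\mu=\log(N^{M-L}|u|^{2P})+\bigO(\sigma_0^2)$. By \eqref{pow}, $z_j=\exp(\frac\mu2+iP\theta+\sigma_0e^{-i\theta}v_j+\bigO(\sigma_0^2))$.

In each case Corollary \ref{cor} completes the proof.
\end{proof}

\begin{rem}\label{misprints}
Our numbering and comparisons refer to the December 2019 arXiv version of \cite{LW}. Its Theorems 1.1--1.3, 3.3 and 4.1 are proved above with their scalings unchanged. The other four statements contain misprints in the scalings, which we have corrected.
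\begin{itemize}
\item In its Theorem 3.1, the two digamma terms in $z_j$ are interchanged. This places $z_j$ outside the unit disc, where there are no eigenvalues.
\item In its Theorem 3.2, $|u_N|^2$ is given as $a/N$ instead of $a/(a+L)$.
\item In its Theorem 4.2, the prefactor is given as $N^{M-L}$, and the shift has $\beta_1+\beta_2$ instead of $\beta_1-\beta_2$.
\item In its Theorem 4.3, the square root in $\rho$ is missing, and $M/(\rho|u|N)$ stands in place of $\sigma_0^2$.
\end{itemize}
The corrected values are those dictated by the centre $\mu$ and the scale $\sigma$ in Proposition \ref{prop}.
\end{rem}

\section{Concluding remarks}\label{sec5}

\subsection{Crossovers}

The kernel $\sqrt\beta\,\KCb(\beta;\sqrt\beta\zeta_1,\sqrt\beta\zeta_2)$ is the sum \eqref{gauss} with $\Lambda=\sqrt\beta\,\Z$, and its edge counterpart is the sum over the nonpositive half of this lattice. The computations in parts (i) and (iii) of Corollary \ref{cor} therefore also give the limits $\beta\to\infty$ and $\beta\to0$ found in \cite[Proposition 5.1]{LW}.

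Proposition \ref{prop} also shows that the local phase in Model A is decided by $M/a$ rather than by $M/N$. For example, let $M\to\infty$ with $M/N\to0$, and choose $a\sim M/\beta$. By Corollary \ref{cor}(ii), the critical bulk kernel appears near the circle $|z|=e^{M\psi(a)/2}$, although the statistics at the points of Theorem \ref{thm3} are of Ginibre type.

\subsection{Extensions and open questions}

Property \eqref{P} is preserved when two functions $G$ are multiplied. Hence Proposition \ref{prop} applies to every kernel \eqref{kernel} in which $G$ is a product of factors $\Gamma(s+\nu)$ and $\Gamma(s+\nu)/\Gamma(s+\nu+L)$, with $\nu\ge0$ and $L\in\mathbb N$, and of their reflections under $s\mapsto N+1-s$. Kernels of this kind describe products of rectangular Ginibre matrices, and products of truncations of different sizes and their inverses \cite{ARRS}.

The argument depends on the exact formula \eqref{kernel}. It does not address the questions raised in \cite{LW} about real or quaternion factors, or about factors with general i.i.d.\ entries.

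\end{document}
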